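# Exact Ground States of Frustrated Spin-S Ising-Heisenberg and Heisenberg Ladders: A Sharp Threshold and a Period-Four Plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of the fully frustrated spin-$S$ Heisenberg ladder in a magnetic field are determined rigorously beyond the solved regime $J_1/J\le 1/2$. For every $S$, all plateau states of the Ising-Heisenberg ladder remain exact ground states in an explicit range above $1/2$. For all sufficiently large $S$, the two ladders share the whole magnetization staircase up to half saturation precisely as long as $J_1/J\le(2S+1)/(4S+1)$. Just beyond this threshold the Heisenberg ladder has an exact, gapped ground state of period four. It produces a plateau at $(4S-1)/8S$ of the saturation magnetization, which the Ising-Heisenberg ladder never exhibits.

## I. Introduction

Frustrated ladders with conserved rung spins are among the few quantum magnets whose ground states and magnetization jumps can be found exactly [1,2]. Chandra and Surendran [3] solved the spin-$S$ Heisenberg ladder for a ratio $J_1/J\le1/2$ of inter-rung to intra-rung coupling. Assuming a gap, they argued that product states survive slightly above $1/2$, and they confirmed this numerically for spins up to 3. The phases found numerically in this region [3,4] have rung-spin patterns of period one or two.

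Strečka, Michaud and Mila [5] solved the spin-1 Ising-Heisenberg ladder and compared it with a Heisenberg phase diagram built from such patterns. The agreement was exact for $J_1/J\le1/2$ and approximate up to $0.63$. The goal of the present work is to find, for general $S$, how far exact agreement extends and what ends it. The answers are Theorems 1–3 of Sec. IV. In particular, patterns of period at most two turn out to be insufficient.

We borrow three ideas: the three-rung units of Ref. [3], the splitting of a chain into clusters by singlets [1,6], and Melin's semiclassical inequality [7], which Deleporte developed for spins [8]. The version of that inequality needed here is proved below.

## II. Frustrated Ising-Heisenberg Ladder

Take a periodic ladder with an even number $N\ge4$ of rungs. The rung spins $\mathbf T_i=\mathbf S_{1,i}+\mathbf S_{2,i}$ have conserved lengths $T_i\in\{0,\dots,n\}$. In all derivations we put
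$$n=2S,\qquad J_1=1,\qquad J=2(1-\eta),\quad 0<\eta<1 .$$
With Heisenberg coupling $J$ on the rungs and Ising coupling $J_1$ on legs and diagonals, the energies are, up to a constant,
$$E=\sum_i\Big[\tfrac J2T_i(T_i+1)+T_i^zT_{i+1}^z-hT_i^z\Big].$$
This is a sum of identical symmetric bond terms, so it has a minimizer of period at most two. All plateaus therefore lie at multiples of $1/4S$ of saturation.

Let $[a,b]$ be the product of fully polarized rungs with alternating lengths $a,b$. The *staircase states* are $\Psi_k=[k,0]$ for $0\le k\le n$ and $\Psi_k=[n,k-n]$ for $n\le k\le2n$. Let $I_k=(f_k,f_{k+1})$, where $f_k=Jk$ for $k\le n$, $f_k=Jk+2\eta n$ for $n<k\le2n$, and $f_{2n+1}=\infty$. For $k<2n$, any $h\in I_k$ can be written as
$$h=J\Big(k+\frac{1+\lambda}2\Big)+2\eta\sigma n,\qquad|\lambda|<1,\tag{1}$$
with $\sigma=0$ for $k<n$, $\sigma\in[0,1]$ for $k=n$, and $\sigma=1$ for $k>n$. The same formula covers the lower part of $I_{2n}$, and higher fields only favour saturation.

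Consider a bond with projections $m,m'$, and put $x=m+m'-k$ and $m_-=\max(-m,0)$. Its energy relative to $\Psi_k$ is at least
$$\tfrac J4(x^2-\lambda x)+\eta\big[(1-\sigma)mm'+\sigma(n-m)(n-m')\big]+\tfrac J2(m_-+m'_-).$$
The square bracket is at least $-n(m_-+m_-')$. Hence $\Psi_k$ is a ground state on all of $I_k$ when $1/2<J_1/J<(2S+1)/4S$.

## III. Frustrated Heisenberg Ladder

### A. Bonds, blocks and trimers

The fully quantum Hamiltonian is, up to a constant,
$$H=\sum_i\Big[\tfrac J2\mathbf T_i^2+\mathbf T_i\cdot\mathbf T_{i+1}-hT_i^z\Big].$$
We work at fixed, arbitrary lengths $T_i$. Write $|X|^2=X^\dagger X$, $\operatorname{Re}X=(X+X^\dagger)/2$, and
$$\nu_i=T_i-T_i^z,\qquad \mathbf L_i=\mathbf T_i+\mathbf T_{i+1},\qquad x_i=L_i^z-k .$$
Since $x_i$ is integer valued,
$$K_i:=|L_i^+|^2+x_i(x_i+1)=(\mathbf L_i-k\hat{\mathbf z})^2-k\ \ge0 .$$
For $1\le k\le n$ and $h=Jk+\varepsilon$,
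$$H-E(\Psi_k)=\sum_iB_i,\qquad B_i=\tfrac J4K_i+\eta\,\mathbf T_i\cdot\mathbf T_{i+1}-\tfrac\varepsilon2x_i.\tag{2}$$
The *energy* of a set of bonds means the lowest eigenvalue of its sum of $B_i$.

A singlet rung cuts the chain. A *block* consists of the bonds between two successive singlets, and block energies add. The *monomer* block $(0,a,0)$ has energy $\frac J2(a-k)(a-k+1)-\varepsilon(a-k)$.

In the *trimer* block $(0,n,1,n,0)$, couple the two long spins to spin $P$. The exchange energy is $-(P+1)$, $-1$ or $P$ for total spin $P-1$, $P$ or $P+1$. For $1<h<2n$ the lowest state is thus unique. It has $P=2n$, with total spin and projection $2n-1$.

The *trimer crystal* $\Theta$ repeats this state in the pattern $n,1,n,0,\dots$. It is an exact eigenstate, and per four rungs
$$E(\Theta)-E(\Psi_n)=J+h-(2n+1),\qquad E(\Theta)-E(\Psi_{n-1})=(2n+1)(J-1)-h.\tag{3}$$

### B. Estimates for arbitrary spin

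Consider a bond with lengths $T,T'$, and let $\rho=\nu_i+\nu_{i+1}$. The inequality $\mathbf L^2\ge L^z(L^z+1)$ gives
$$\mathbf T\cdot\mathbf T'\ge TT'-(T+T')\rho+\tfrac12\rho(\rho-1)\ge-n\rho.\tag{4}$$
For the second step take $T\le T'$. It suffices that $T(\rho-T')\le\rho(\rho-1)/2$. This is clear for $\rho\le1$, and otherwise follows from $T(\rho-T')\le\rho^2/4$.

**Lemma 1.** For two spins of lengths $t,t'$, put $\Delta=t^z-t'^z$ and $\rho_\pm=t+t'\mp(t^z+t'^z)$. Then
$$|t^\pm-t'^\pm|^2+\Delta^2\ge\rho_\pm+(t-t')^2.\tag{5}$$
If they are the outer spins of two adjacent bonds, and $Z=\frac12[x(x+1)+x'(x'+1)]$ refers to those bonds, then
$$|t^\pm-t'^\pm|^2+4Z\ge\rho_\pm+(t-t')^2-\mathbb 1_{\Delta\text{ odd}}.\tag{6}$$
The right side of (6) is always at least $(\rho_\pm-1)_+$, and at least $\rho_\pm$ if $t\ne t'$.

*Proof.* The left side of (5) equals $(\mathbf t-\mathbf t')^2\mp(t^z+t'^z)$, and $\mathbf t\cdot\mathbf t'\le tt'$. For (6), use $\Delta=x-x'$ and $4Z=\Delta^2+(x+x'+1)^2-1$. If $t=t'$, then $\rho_\pm$ and $\Delta$ have equal parity. ∎

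**Lemma 2.** Let $N\ge10$. In any state, with $D_i=\sum_{j=i}^{i+7}\langle K_j\rangle$,
$$\langle\mathbf T_i\cdot\mathbf T_{i+1}\rangle\ge-70\,(T_i+T_{i+1})(D_i+D_{i+1}).$$

*Proof.* We may assume both lengths are nonzero, so that $TT'\ge(T+T')/2$. By (4) it suffices to show $\langle\nu_i\rangle\le\frac14+70D$, where $D=D_i$ and $t=T_i\ge1$.

Relabel the rungs $i,i+2,\dots,i+8$ as $r=1,\dots,5$. Lemma 1 gives $\langle(\nu_r-1)_+\rangle\le2D$. Each difference $T_r^+-T_s^+$ is a signed sum of at most eight $L_j^+$, so $\|(T_r^+-T_s^+)\psi\|^2\le8D$ for the state $\psi$.

On a rung of length $t$, the operator $|T^+|^2=\nu(2t+1-\nu)$ lies between $2t\,\mathbb 1_{\nu\ge1}$ and $2t\nu$. If $T_r=t$, we get $\Pr(\nu_1\ge1)^{1/2}\le\langle\nu_r\rangle^{1/2}+2\sqrt D$, and hence
$$\langle\nu_1\rangle\le\tfrac54\langle\nu_r\rangle+22D .$$
It remains to find such an $r$ with $\langle\nu_r\rangle\le\frac15+38D$. If the five lengths are not all equal, the first $r$ with $T_r\neq T_{r+1}$ has $\langle\nu_r\rangle\le2D$ by Lemma 1.

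Otherwise, let $\Pi$ project on $\nu_r=1$. Then $\|\Pi T_r^+\psi\|^2\le4t\Pr(\nu_r=2)\le8tD$. For $s\ne r$ it follows that
$$2t\Pr(\nu_r=1,\nu_s\ge1)\le\|\Pi T_s^+\psi\|^2\le32tD .$$
Each of the ten pairs therefore has $\Pr(\nu_r\ge1,\nu_s\ge1)\le18D$. Inclusion–exclusion gives $\sum_r\langle\nu_r\rangle\le1+190D$. ∎

### C. Patterns far from the staircase

In the rest of Sec. III we assume
$$\eta=\frac{1+\varepsilon}{2n+2},\qquad h=Jk+\varepsilon,\qquad1\le k\le n,\qquad0\le\varepsilon\le\tfrac15,\qquad\varepsilon=0\text{ unless }k=n.\tag{7}$$
Then $B_i\ge\eta\,\mathbf T_i\cdot\mathbf T_{i+1}\ge-n$. We consider a sequence $n\to\infty$ along which $k/n\to M$ and $\varepsilon$ converges. Its limit, also written $\varepsilon$, vanishes unless $M=1$.

Fix $\delta>0$. A rung is *low* if $T\le\delta n$ and *high* if $|T-k|\le\delta n$. A *window* is an open segment of consecutive bonds. A window or block is *good* if its rungs are alternately low and high, and *bad* otherwise.

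**Lemma 3.** There is $\ell_0$ such that, for each fixed $\ell\ge\ell_0$ and large $n$, every bad window of $\ell$ bonds has energy at least $10n$. The same holds for bad blocks of any fixed length.

*Proof.* Suppose that along a subsequence there are bad windows with states $\psi$ of energy below $10n$.

*Step 1: classical limit.* Let $W_\alpha$ be the $3\ell$ components of the vectors $\mathbf L_i-k\hat{\mathbf z}$. By (2), $\|W_\alpha\psi\|^2=O(n)$. Pass to a subsequence with $T_i/n\to r_i$.

For a polynomial $f$ on the product of the spheres $|\mathbf X_i|=r_i$, let $\hat f$ be its coherent-state quantization [9]. This map preserves positivity, and $\|\hat f\|\le\sup|f|$. The commutators $[\mathbf T_i,\hat f]$ stay bounded, and $n^{-1}\mathbf T_i\hat f-\widehat{\mathbf X_if}\to0$ in norm. The last two properties are trivial when $r_i=0$. Along a further subsequence,
$$\mu(f)=\lim\langle\hat f\rangle,\qquad\Gamma_{\alpha\beta}(f)=\lim n^{-1}\langle W_\alpha\hat fW_\beta\rangle$$
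define a probability measure and a positive matrix-valued measure.

The measure $\mu$ is supported where $\mathbf X_i+\mathbf X_{i+1}=M\hat{\mathbf z}$. There the vectors alternate between some $\mathbf a$ and $\mathbf b$, of fixed lengths $a,b\le1$, with
$$p:=\mathbf a\cdot\mathbf b=\tfrac12(M^2-a^2-b^2).$$
Since $|\max(a,b)-M|\le\min(a,b)$, badness forces $a,b\ge\delta$. This is impossible for a block, which ends in a singlet.

*Step 2: zero-point energy.* Let $\mathcal C(\mathbf X)$ be the Hermitian matrix obtained from $[W_\alpha,W_\beta]/n$ by replacing $\mathbf T_i/n$ with $\mathbf X_i$. Since $\langle W_\alpha[\hat f,W_\beta]\rangle=O(\sqrt n)$, we have $\Gamma-\Gamma^{T}=\mathcal C\mu$. Both $\Gamma$ and $\Gamma^T$ are positive, so the triangle inequality for the trace norm gives
$$\lim n^{-1}\sum_\alpha\langle W_\alpha^2\rangle\ge\tfrac12\int\|\mathcal C\|_1\,d\mu .$$

Closing the window into an even ring changes $\|\mathcal C\|_1$ by $O(1)$. At wave number $2\theta$, the nonzero Bloch eigenvalues are those of
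$$2\begin{pmatrix}\Lambda_{\mathbf a}&0\\0&\Lambda_{\mathbf b}\end{pmatrix}\begin{pmatrix}1&\cos\theta\\\cos\theta&1\end{pmatrix},\qquad\Lambda_{\mathbf a}\mathbf v=i\,\mathbf v\times\mathbf a .$$
They are real and the matrix is imaginary, so they are $\pm\omega_1,\pm\omega_2$. Taking the trace of the square, and the determinant on $\mathbf a^\perp\oplus\mathbf b^\perp$, yields
$$\omega_1^2+\omega_2^2=4(M^2-2p\sin^2\theta),\qquad\omega_1^2\omega_2^2=16\sin^2\theta\,(a^2b^2-p^2\cos^2\theta).$$
The limiting energy divided by $n$ is therefore at least $\frac\ell2[\Phi+(1+\varepsilon)p-M]-o(\ell)$, uniformly in $a,b$, where
$$\Phi=\frac1\pi\int_0^\pi\Big(M^2-2p\sin^2\theta+2\sin\theta\sqrt{a^2b^2-p^2\cos^2\theta}\Big)^{1/2}d\theta .$$
By compactness, the lemma follows if $\Phi+(1+\varepsilon)p>M$ whenever $ab>0$.

*Step 3: positivity.* For $p\ge0$, the bound $ab\ge p$ gives $\Phi\ge M$, strictly if $p=0$. Now let $q=-p>0$, so that $q\le1-M^2/2$.

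Suppose $q\le1-M$, which forces $\varepsilon=0$. Choose $1\ge u\ge v>0$ with $u-v=M$ and $uv=q$. Using $ab\ge q$,
$$\Phi\ge\frac1\pi\int_0^\pi|u-ve^{2i\theta}|\,d\theta>u\ge M+q .$$

Suppose $q\ge1-M$. Then we use $a^2b^2\ge a^2+b^2-1=M^2+2q-1$. The resulting lower bound for $\Phi$ is concave in $q$, so it suffices to check the two endpoints, with strictness at the upper one. At $q=1-M$ it coincides with the bound just used, and equals $M$ if $q=0$.

At $q=1-M^2/2$ the integrand is $\sum_\pm\sqrt{(1\pm\cos\theta)(1\mp q\cos\theta)}$. Substituting $y=\sin(\theta/2)$ gives
$$R(M)=\frac4\pi\int_0^1\sqrt{M^2+(4-2M^2)y^2}\,dy .$$
This function is concave in $M^2$, and
$$R(0)=\frac4\pi>1.27,\qquad R(\tfrac12)=\frac1\pi\Big(\sqrt{15}+\frac{\operatorname{arsinh}\sqrt{14}}{\sqrt{14}}\Big)>1.40,$$
$$R(1)=\frac2\pi\Big(\sqrt3+\frac{\operatorname{arsinh}\sqrt2}{\sqrt2}\Big)>1.61 .$$
Hence $R>\frac54+\frac12M^2$ on $[0,\frac12]$ and $R>\frac43+\frac14M^2$ on $[\frac12,1]$. Both right sides are at least $1+M-M^2/2=M+q$. For $M=1$ we also have $R(1)>1.6\ge1+(1+\varepsilon)/2$. ∎

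### D. Patterns near the staircase

Let $M>0$, and let $\delta$ be sufficiently small in terms of $M$. Positive constants $c,C$ below depend only on $M$.

A *triad* is a pair of bonds with low, high, low spins $\mathbf t,\mathbf A,\mathbf t'$. A *string* is a row of $m$ triads whose low spins $t_0,\dots,t_m$ satisfy $t_1,\dots,t_{m-1}\ge1$.

**Lemma 4.** There is $m_0$ such that, for each fixed $m\ge2$ and large $n$, a string has positive energy if $m\ge m_0$ or if $t_0=t_m=0$. The only exception is the trimer at $k=n$.

*Proof.* *Step 1: one triad.* Let $\mathbf A$ have length $a=n-d$, and define
$$\nu=a-A^z,\qquad\bar{\mathbf t}=\tfrac12(\mathbf t+\mathbf t'),\qquad\tau=\tfrac12(t+t'),$$
$$U=A^++\bar t^+,\qquad Y=\tfrac12(t^+-t'^+),\qquad G=|U|^2+|Y^\dagger|^2+Z .$$
The two bonds have $L^+=U\pm Y$, and $|Y^\dagger|^2=|Y|^2+\bar t^z$. Eliminating $A^+$ from (2) gives the identity
$$\begin{aligned}B+B'={}&(1-\eta)(|U|^2+Z)+\kappa|Y^\dagger|^2+\varepsilon(d+\nu)\\&+\eta\big[(2d+1)|Y|^2-2|\bar t^+|^2-2\nu\bar t^z+2\operatorname{Re}(U^\dagger\bar t^+)\big],\end{aligned}\tag{8}$$
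where $\kappa=1-2\eta(d+1)\ge M/3$.

Apply (6) with $\rho_-=2\tau+2\bar t^z$. Using $|Y|^2\ge\tau-\rho_-/2$ and $|\bar t^+|^2\le2\tau(\rho_-+1)$, we obtain
$$(\rho_--1)_+\le4G,\qquad(t-t')^2\le4G+1,\qquad|Y|^2\ge\tfrac\tau2-2G,\qquad|\bar t^+|^2\le4\tau(2G+1).$$
Among diagonal operators, $\nu\le2\delta n+1+Z$ and $\bar t^z\le\min\{\tau,\frac12(\rho_--1)_+\}$. Thus
$$\nu\bar t^z\le4\delta nG+\tau(1+G).$$
Also $2\operatorname{Re}(U^\dagger\bar t^+)\ge-|U|^2-|\bar t^+|^2$. Insert these bounds in (8), keeping only the fraction $M/24$ of the positive $|Y|^2$ term. Since $\eta\tau\le\delta$ and $\eta(2d+1)\le1$, we find
$$B+B'\ge cG+c\eta d\tau-C\eta\tau.\tag{9}$$

*Step 2: neighbouring triads.* Triads $j$ and $j+1$ share $\mathbf t_j$, and $[U_{j+1},Y_j^\dagger]=-t_j^z/2$. Put $g=\langle G_j+G_{j+1}\rangle$. Then $\|U_{j+1}^\dagger\psi\|^2$ and $\|Y_j\psi\|^2$ are at most $g+3n$, so Cauchy–Schwarz gives
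$$t_j-1-4g\le\langle-t_j^z\rangle\le4\sqrt{g(g+3n)} .$$
As $1\le t_j\le n$, this implies $(t_j-1)^2\le Cng$. The end spins are controlled by $(t-t')^2\le4G+1$. Hence $\sum_j\tau_j^2\le C(m+n\sum_j\langle G_j\rangle)$, and (9) bounds the string energy by
$$E\ge c\sum_j\langle G_j\rangle+c\eta\sum_j(d_j\tau_j+\tau_j^2)-C\eta m.\tag{10}$$

*Step 3: the limit.* Suppose $E\le0$ along a subsequence, with ground states $\psi$ of definite magnetization. By (10), all $t_j,d_j$ are bounded and $\langle G_j\rangle\to0$. Consequently $\|A_j^+\psi\|=O(1)$, so $\nu_j=0$ with probability tending to one. Since $\langle Z_j\rangle\to0$, the difference $n-k$ is bounded too.

Put $w_j=t_j+t_j^z$. We may take $t_j$, $d_j$, $n-k$ and the conserved number $Q=\sum w_j-\sum\nu_j$ to be constant. The states then lie in one finite-dimensional space, and we may assume $\psi\to\phi$. The limit satisfies
$$\nu_j\phi=Y_j^\dagger\phi=Z_j\phi=0\quad\text{for all }j.$$

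Let $\chi_j$ be $\bar t_j^+\phi$ with $\nu_j$ changed from 0 to 1. Project the relation $U_j\psi\to0$ on the subspace where all $\nu$ vanish. It shows that the component of $\psi$ with $\nu_j=1$ and all other $\nu$ zero is $-(2n)^{-1/2}(\chi_j+o(1))$.

The operator $F=\sum_j(Z_j+|Y_j^\dagger|^2)$ is nonnegative and commutes with every $\nu_j$. Since $\kappa\to1$, identity (8) gives $\liminf2nE\ge\mathcal E(\phi)$, where
$$\mathcal E(\phi)=\sum_j\Big\{\langle\chi_j,F\chi_j\rangle+(1+\varepsilon)(2d_j+1)\|Y_j\phi\|^2-(2+\varepsilon)\|\chi_j\|^2\Big\}.\tag{11}$$
We show that $\mathcal E(\phi)>0$ in the stated cases.

Represent the low spins by monomials $\prod\zeta_j^{w_j}$, with $t_j^-=\partial/\partial\zeta_j$. The equations $Y_j^\dagger\phi=0$ give $\phi\propto(\sum_j\zeta_j)^Q$. The condition $Z_j\phi=0$ allows only two values of each $w_j$, so $Q\in\{0,1\}$.

*Step 4: $Q=0$.* Here $t_j^z=-t_j$, and each bond has $\xi:=-x=k-a+t\in\{0,1\}$. In particular $|t_j-t_{j-1}|\le1$. We have $\|Y_j\phi\|^2=\|\chi_j\|^2=\tau_j$, so the last two terms of (11) contribute at least $\sum_j(2d_j-1)\tau_j$.

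The vectors $Y^\dagger_{j-1}\chi_j$, $Y_j^\dagger\chi_j$ and $Y_{j+1}^\dagger\chi_j$, when present, have norms $t_{j-1}/2$, $|t_j-t_{j-1}|/2$ and $t_j/2$. The $Y^\dagger$ part of $F$ thus contributes
$$\tfrac12\sum_j\big[(t_j-t_{j-1})^2+t_{j-1}t_j\big]-\tfrac14(t_0^2+t_m^2).$$

For the $Z$ part, the component of $\chi_j$ with $t_j$ raised has weight $t_j/2$. It lowers $x$ on the bond $(A_j,t_{j-1})$, at a cost equal to that bond's $\xi$. If $j<m$, it also raises $x$ on the bond $(A_{j+1},t_j)$, at a cost equal to that bond's $1-\xi$.

Adding the mirror terms, an interior spin contributes $\frac12t_j(2+t_{j-1}+t_{j+1}-2t_j)$. The spin $t_0$ contributes at least $\frac12t_0(t_1-t_0)$, and similarly for $t_m$. The total is at least $\sum_{0<j<m}t_j-\frac12\sum_j(t_j-t_{j-1})^2$. Altogether,
$$\mathcal E\ge\sum_{j=1}^m\big(2d_j\tau_j+\tfrac12t_{j-1}t_j\big)-\tfrac14t_0(t_0+2)-\tfrac14t_m(t_m+2).\tag{12}$$

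If $t_0=t_m=0$, this is positive unless $m=2$, $t_1=1$ and $d_1=d_2=0$. That is the trimer, and $\xi\ge0$ then forces $k=n$.

For general ends, $t_1\ge t_0-1$ gives $\frac12t_0t_1-\frac14t_0(t_0+2)\ge-1$. Hence $\mathcal E\ge m/2-3$.

*Step 5: $Q=1$.* Now all $t_j\ge1$, and $Z_j\phi=0$ requires $k-a+t=1$ on every bond. The string is therefore uniform, and (10) bounds its $t$ and $d$ independently of $m$.

Each summand of (11) is the expectation in $\phi$ of an operator of norm at most $C$ on at most four low spins. The single excitation of $\phi$ lies on those spins with probability at most $4/(m+1)$. So $\mathcal E$ differs by at most $C$ from its $Q=0$ value, and is positive for $m\ge m_0$. ∎

### E. The full ladder

**Proposition.** There are $n_0,N_0$ such that, under (7), $\sum_iB_i\ge0$ for all $n\ge n_0$ and $N\ge N_0$. If $k=n$, there is also $\gamma(n,\varepsilon)>0$ with the following property. Apart from the trimer and the monomers with $a=n-1,n$, every block has energy at least $\gamma$ per bond, and so does every ring without singlets.

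*Proof.* By compactness, it suffices to prove this for large $n,N$ along any sequence of the kind considered above.

*Case $M>0$.* Fix $\delta$ and $m_0\ge3$ from Lemma 4. Then take $\ell\ge\max(\ell_0,4m_0+2)$ and $N\ge2\ell$.

A block shorter than $\ell$ is bad, or a monomer, or a string with singlet ends. Lemmas 3 and 4 make its energy positive, except possibly for the monomers $a=k-1,k$ and the trimer at $k=n$. Those have nonnegative energy by Sec. III A.

Divide a longer block, or a ring without singlets, into windows of $\ell$ to $2\ell-1$ bonds. Adjacent good windows have matching alternation, since no rung is both low and high. Where a maximal run of good windows meets a bad window, remove at most one bond so that the run ends on a low rung.

A bad window, together with at most two removed bonds, has energy at least $8n$. Each remaining run splits into strings with $m_0\le m<2m_0$, all of positive energy. At fixed $n$ there are finitely many kinds of pieces, all of bounded length. This provides $\gamma$.

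*Case $M=0$.* Here $\varepsilon=0$. Take $\delta=10^{-4}$ and divide the whole ring into windows of $\ell_0$ to $2\ell_0-1$ bonds. In good windows all $T_i\le2\delta n$.

Apply Lemma 2 to each bond $i$ such that bonds $i,\dots,i+8$ all lie in good windows. Their terms $\eta\langle\mathbf T_i\cdot\mathbf T_{i+1}\rangle$ sum to at least $-2240\,\delta\sum_{\rm good}\langle K_j\rangle$. This is absorbed by $\frac J4\sum_{\rm good}\langle K_j\rangle$.

At most eight other good bonds precede each bad window, and each loses at most $n$. The energy $10n$ of the bad window covers this loss. ∎

## IV. Results and Discussion

We restore $J_1$ in the statements, and put $S_0=n_0/2$.

**Theorem 1 (all plateaus, every spin).** Let $\frac12<J_1/J<\frac12+\frac1{32S}$. Suppose $h\in I_k$ is farther than $8S(2J_1-J)$ from the ends of $I_k$. Then $\Psi_k$ is the unique ground state of the Heisenberg ladder, up to translation.

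*Proof.* We can write $h$ as in (1) with $\frac J4(1-|\lambda|)>4n\eta$. Higher fields in $I_{2n}$ again only favour saturation. Put $K_i^0=|L_i^+|^2+x_i^2$. Then
$$H-E(\Psi_k)\ge\sum_i\Big[\tfrac J4(1-|\lambda|)K_i^0+\eta V_i\Big],$$
$$V_i=(1-\sigma)\,\mathbf T_i\cdot\mathbf T_{i+1}+\sigma\big[(n-T_i^z)(n-T_{i+1}^z)+\operatorname{Re}(T_i^-T_{i+1}^+)\big].$$
By (4) and $|T^+|^2\le2n\nu$, we have $V_i\ge-n(\nu_i+\nu_{i+1})$. By (5), $K_{i-1}^0+K_i^0\ge\frac12(\nu_{i-1}+\nu_{i+1})$.

Thus $\sum V_i\ge-4n\sum K_i^0$, and $H\ge E(\Psi_k)$. Equality requires all $K_i^0$, $\nu_i$ and $V_i$ to vanish, which selects $\Psi_k$. ∎

Call the *lower staircase exact* if $\Psi_k$ is a Heisenberg ground state on all of $I_k$ for every $k<2S$. This covers every plateau and jump in $0\le h\le2SJ$, up to half saturation. The upper staircase is never exact for $J_1/J>1/2$, because of the one-magnon instability found in Ref. [3].

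**Theorem 2 (sharp threshold).** Let $J_1/J>1/2$.

1. For every $S$ and $N\ge10$, the lower staircase is exact if $J_1/J\le\frac12+\frac1{20000\,S}$.
2. For every $S$, it is not exact if $J_1/J>\frac{2S+1}{4S+1}$.
3. For $S\ge S_0$ and $N\ge N_0$, it is exact if and only if
$$\frac{J_1}J\le\frac{2S+1}{4S+1}.$$

*Proof.* At $h=Jk$ the states $\Psi_{k-1}$ and $\Psi_k$ are degenerate. The ground-state energy is concave and even in $h$. It therefore suffices to prove $\sum B_i\ge0$ at $h=Jk$ for $k=1,\dots,n$.

Lemma 2 gives $\sum\mathbf T_i\cdot\mathbf T_{i+1}\ge-2240\,n\sum K_i$, which proves part 1.

At $h=nJ$, turning one singlet of $\Psi_n$ into the centre of a trimer changes the energy by $(n+1)J-(2n+1)$. This proves part 2.

The Proposition with $\varepsilon=0$ gives $\frac J{4\eta}\sum K_i+\sum\mathbf T_i\cdot\mathbf T_{i+1}\ge0$ at the threshold. Below the threshold $J/4\eta$ is larger, which proves part 3. ∎

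**Theorem 3 (period-four plateau).** Let $S\ge S_0$, let $N\ge N_0$ be divisible by four, and let
$$\frac{2S+1}{4S+1}<\frac{J_1}J\le\frac{2S+1}{4S+4/5}.$$
There is a nonempty open field interval, independent of $N$ and with upper end $(4S+1)J_1-J$, in which the ground states are precisely the four translates of $\Theta$. The gap above them is bounded below independently of $N$. Their magnetization is $(4S-1)/8S$ of saturation. If $J_1/J$ is close enough to $(2S+1)/(4S+1)$, the interval is exactly
$$(4S+1)(J-J_1)<h<(4S+1)J_1-J.\tag{13}$$

*Proof.* The point $h=2n+1-J$ satisfies (7) with $k=n$ and $\varepsilon=2n+1-(n+1)J\in(0,\frac15]$. There $E(\Theta)=E(\Psi_n)$.

Measure all bond terms relative to the energy per rung of $\Theta$. A sufficiently small change of $(J,h)$ alters each term by less than $\gamma/2$ in norm. By the Proposition, all nonexceptional blocks and all rings without singlets keep energy at least $\gamma/2$ per bond.

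The trimer has energy zero and a nondegenerate lowest state. By (3), the two exceptional monomers both have positive energy exactly in the range (13). In that range the only zero-energy states are therefore tilings by trimers, and every other state costs a fixed positive amount.

For the last claim, apply the same argument around the triple point $\varepsilon=0$. The interval (13) has width $2\varepsilon$ and shrinks to that point. Outside it, $\Psi_{n-1}$ or $\Psi_n$ lies no higher than $\Theta$. ∎

For the spin-1 ladder of Ref. [5], Theorem 1 establishes the plateaus at $1/4$, $1/2$ and $3/4$ without numerical input for $1/2<J_1/J<17/32$. Theorem 2 shows that the two lowest jumps stay exact on an interval above $1/2$, and that the lower staircase fails above $3/5$.

The number $S_0$ comes from compactness, and we do not estimate it. For $S<S_0$ the threshold is only bracketed, and the trimer crystal is not claimed to be a ground state. In particular, our results do not contradict the spin-1 phase diagram of Ref. [5].

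In conclusion, the Ising-Heisenberg ladder reproduces the lower magnetization staircase of the Heisenberg ladder exactly in a range of width of order $1/S$ above $J_1/J=1/2$. For large $S$ this range ends precisely at $(2S+1)/(4S+1)$. A period-four trimer crystal appears there, which neither the Ising-Heisenberg model nor a comparison of uniform and alternating chains can detect.

## References

1. M. P. Gelfand, Phys. Rev. B **43**, 8644 (1991).
2. A. Honecker, F. Mila and M. Troyer, Eur. Phys. J. B **15**, 227 (2000).
3. V. R. Chandra and N. Surendran, Phys. Rev. B **74**, 024421 (2006); arXiv:cond-mat/0604258.
4. F. Michaud, T. Coletta, S. R. Manmana, J.-D. Picon and F. Mila, Phys. Rev. B **81**, 014407 (2010); arXiv:0907.1461.
5. J. Strečka, F. Michaud and F. Mila, arXiv:1305.6703.
6. K. Takano, K. Kubo and H. Sakamoto, J. Phys.: Condens. Matter **8**, 6405 (1996).
7. A. Melin, Ark. Mat. **9**, 117 (1971).
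8. A. Deleporte, arXiv:1610.05902 and arXiv:1808.00718.
9. E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973); M. Bordemann, E. Meinrenken and M. Schlichenmaier, Commun. Math. Phys. **165**, 281 (1994).
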